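\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage{algorithm}
\usepackage{algpseudocode}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\newcommand{\atom}{\boldsymbol\varphi}
\newcommand{\patom}{\boldsymbol\psi}
\newcommand{\err}{\boldsymbol\xi}
\newcommand{\dict}{\mathbf\Phi}
\newcommand{\sig}{\mathbf s}
\newcommand{\res}{\mathbf r}
\newcommand{\x}{\mathbf x}
\newcommand{\y}{\mathbf y}
\newcommand{\w}{\mathbf w}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\tmu}{\tilde\mu}
\newcommand{\xmin}{x_{\min}}
\newcommand{\Ain}{A_{\mathrm{in}}}
\newcommand{\Aout}{A_{\mathrm{out}}}
\newcommand{\Me}{M_{\mathrm{early}}}
\newcommand{\Ml}{M_{\mathrm{late}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}

\begin{document}

\title{The Worst-Case Recovery Threshold of Orthogonal Matching Pursuit Under Gaussian Noise}
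\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Orthogonal Matching Pursuit (OMP) estimates the support of an $m$-sparse vector in $\R^N$ by selecting one dictionary atom at a time. We ask how large the smallest nonzero coefficient must be for OMP to succeed on every dictionary of coherence $\mu$, under Gaussian noise of level $\sigma$. Let $\Delta=1-(2m-1)\mu>0$ and $m=N^\beta$. In units of $\sigma\sqrt{2\log N}$, Amiraz, Krauthgamer and Nadler placed the answer between roughly $(1-\mu-\sqrt\beta)/\Delta$ and $(1+\sqrt\beta)/\Delta$. We close this gap by improving both bounds. For fixed $\beta,\Delta\in(0,1)$, and in all dimensions covered by their lower bound, the threshold is
\[
\sigma\max\left\{\sqrt{2\log N}+\sqrt{2\log m},\ \frac{\sqrt{2\log N}-\sqrt{\log\log N}}{\Delta}\right\}+o(\sigma).
\]
We also give non-asymptotic conditions for success and for failure. These determine the leading constant when $m$ is bounded and $N$ is subexponential in the number of measurements, and when $\Delta\to0$. Finally, if $\Delta\ge 1/(1+\sqrt\beta)$, then on every such dictionary no estimator has a smaller leading constant than OMP.

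\medskip
\noindent\textbf{\textit{Keywords:}} Gaussian noise, mutual incoherence, orthogonal matching pursuit, sharp threshold, support recovery.
\end{abstract}

\section{Introduction}

Sparse regression and compressed sensing both lead to the task of locating the nonzero entries of a vector $\x\in\R^N$ from an observation
\begin{equation}\label{eq:model}
\sig=\dict\x+\sigma\err,\qquad \err\sim\mathcal N(\mathbf 0,\mathbf I_p).
\end{equation}
Here $\dict\in\R^{p\times N}$ is a known \emph{dictionary}, whose columns $\atom_1,\dots,\atom_N$ are unit vectors called \emph{atoms}. The vector $\x$ is deterministic, and its support $\Omega$ has $m<N$ elements. We write $\xmin=\min_{j\in\Omega}|x_j|$ and call $\nu=\xmin/\sigma$ the signal-to-noise ratio.

A standard greedy method for this task is Orthogonal Matching Pursuit \citep{pati}, given in Algorithm~\ref{alg:omp}. There $P_S$ is the orthogonal projection onto the span of the atoms indexed by $S$. We say that OMP \emph{succeeds} if its output is $\Omega$. The variant OMP* does not use $m$. It halts as soon as $\norm{\dict^T\res}_\infty\le\tau$ for a given threshold $\tau$.

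\begin{algorithm}[H]
\caption{OMP}\label{alg:omp}
\begin{algorithmic}[1]
\State $S\gets\emptyset$, $\res\gets\sig$
\For{$m$ iterations}
\State add to $S$ an index $i$ that maximizes $|\ip{\atom_i}{\res}|$
\State $\res\gets(I-P_S)\sig$
\EndFor
\State \Return $S$
\end{algorithmic}
\end{algorithm}

We study guarantees in terms of the \emph{coherence} $\max_{i\ne j}|\ip{\atom_i}{\atom_j}|$. Let $\mu>0$ be an upper bound on it. Without noise, \citet{tropp} showed that OMP succeeds under the Mutual Incoherence Property (MIP)
\begin{equation}\label{eq:mip}
\Delta:=1-(2m-1)\mu>0,
\end{equation}
and \citet{cwx} showed that \eqref{eq:mip} cannot be relaxed. \citet{hsig} proved that after $t$ correct selections, the weaker condition $\mu<1/(2m-t-1)$ is enough.

Under Gaussian noise, \citet{bee} and \citet{cw} proved that $\nu\ge2\sqrt{2\log N}/\Delta$ suffices. The work closest to ours is that of \citet{akn}. For $m\le N^\beta$ they lowered the factor $2$ to $1+\sqrt\beta$, and they constructed an instance on which OMP fails when the factor is about $1-\mu-\sqrt\beta$. To our knowledge these are the best bounds available for this problem. They agree to first order only when both $\beta$ and $\mu$ tend to zero. Other guarantees concern different settings, such as bounded noise \citep{hds,wen,mmrt}, random coefficients \citep{miandji}, or dictionaries with a stronger incoherence property \citep{chi}.

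In this paper we determine the threshold. Theorem~\ref{thm:suff} gives a weaker sufficient condition, valid for all dictionaries and coefficient vectors. Theorem~\ref{thm:nec} gives a matching condition for failure. For fixed $\beta$ and $\Delta$, the leading constant is the \emph{maximum} of $1+\sqrt\beta$ and $1/\Delta$, whereas the previous guarantee required their product. The reason is that the two factors belong to different iterations. Interference between atoms is strongest at the start, but then OMP has many support atoms to choose from, and the noise favors some of them. The atoms that the noise hurts most can wait until the end, when little interference is left.

Section~\ref{sec:results} states the results and Section~\ref{sec:ex} compares them with the earlier bounds in several examples. The proofs are in Section~\ref{sec:proofs}.

\section{Main Results}\label{sec:results}

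We assume throughout that $m\ge2$ and that \eqref{eq:mip} holds. For $a\ge0$ let
\[
\ell_a=\sqrt{2\log\max\{a,1\}},
\]
and note that $\ell_a\le\sqrt a$. We use the quantities $\rho$ and $\tmu$ of \citet{akn}, together with a third one:
\[
\rho^2=\frac{1-(m-1)\mu}{m},\qquad \tmu=\frac{\mu^2}{\rho^2},\qquad \kappa=\sqrt{1-\tmu}.
\]
It follows from \eqref{eq:mip} that
\begin{equation}\label{eq:basic}
\rho^2-\mu=\frac\Delta m,\qquad \tmu<\mu<\frac13,\qquad \kappa>\frac45,\qquad 1-\kappa\le\frac23\mu .
\end{equation}
In this notation, the earlier bounds have the following asymptotic form.

\begin{theorem}[\citet{akn}]\label{thm:akn}
Fix $0<\beta<1$, and let $N\to\infty$ with $m\le N^\beta$. If $\nu\ge(1+\sqrt\beta)\ell_N/\Delta$, then OMP succeeds with probability tending to $1$.

Conversely, let $m<p<N$ and let $L$ be the least coherence of $N-m$ unit vectors in $\R^{p-m}$. Suppose that $mL\le3-L-\sqrt{8-8L}$ and
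\begin{equation}\label{eq:L}
\tmu+(1-\tmu)L\le\mu .
\end{equation}
Then there is an instance of coherence $\mu$ with
\[
\nu=\Bigl(\kappa\sqrt{1-\mu}-\sqrt{\beta(1-\rho^2)}-o(1)\Bigr)\ell_N/\Delta,
\]
provided this is positive, on which OMP fails with probability tending to $1$.
\end{theorem}

Condition \eqref{eq:L} is a quadratic inequality in $\mu$, which their paper states in solved form.

\subsection{A weaker sufficient condition}

Our conditions are expressed through two margins. For $\nu>0$ and $\ell\ge0$, let
\begin{equation}\label{eq:margins}
\Me(\nu,\ell)=\Delta\nu+\ell_{\min\{m,\,m\mu\nu\}}-\kappa\ell,
\qquad
\Ml(\nu,\ell)=\nu-\ell_m-\ell,
\end{equation}
and let $M=\min\{\Me,\Ml\}$. Both margins increase with $\nu$. The argument $\ell$ represents the largest noise correlation outside the support. The following theorem is proved in Section~\ref{sec:suff}.

\begin{theorem}\label{thm:suff}
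Let $\dict$ have coherence at most $\mu$, let $\x$ be any $m$-sparse vector, and let $\nu=\xmin/\sigma$.
\begin{enumerate}
\item[(a)] If $M(\nu,\ell_N)\ge20+5u$ for some $u\ge0$, then OMP succeeds with probability at least $1-4e^{-u^2/3}$. So does OMP* with $\tau=\sigma(\ell_N+u)$.
\item[(b)] Fix $\varepsilon>0$. Along any sequence of instances with $m\to\infty$ and $M(\nu,\ell_N)\ge\varepsilon$, OMP succeeds with probability tending to $1$. So does OMP* with $\tau=\sigma\ell_N$.
\end{enumerate}
\end{theorem}

\subsection{A matching condition for failure}

A lower bound needs some assumption on $p$, since otherwise there may be no dictionary of coherence $\mu$. Call a pair $(n,L)$ \emph{admissible} for $(p,N,m,\mu)$ if the following hold:
\begin{itemize}
\item $n$ is an integer with $m\le n\le N-m$, and $L\ge0$ satisfies \eqref{eq:L};
\item there are unit vectors $\w_1,\dots,\w_{N-m}\in\R^{p-m}$ of coherence at most $\mu$, the first $n$ of which have coherence at most $L$.
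\end{itemize}
For such a pair we write
\[
\ell'=\sqrt{1-L}\;\ell_n .
\]
The next theorem is proved in Section~\ref{sec:nec}. Up to the addition of some inert atoms, its dictionary is that of \citet{akn}. Their proof examines the first iteration, while ours follows the whole run.

\begin{theorem}\label{thm:nec}
Let $(n,L)$ be admissible. There are a dictionary $\dict\in\R^{p\times N}$ of coherence exactly $\mu$ and a set $\Omega$ of size $m$ for which the following hold, for every $\nu>0$ and $\x=\sigma\nu\mathbf 1_\Omega$.
\begin{enumerate}
\item[(a)] If $M(\nu,\ell')\le-20-11u$ for some $u\ge0$, then OMP fails with probability at least $1-5e^{-u^2/3}$.
\item[(b)] Fix $\varepsilon>0$. Along any sequence with $m\to\infty$ and $M(\nu,\ell')\le-\varepsilon$, OMP fails with probability tending to $1$.
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem:adm}
Condition \eqref{eq:L} implies $L\le\mu$. Hence, under the hypotheses of the converse part of Theorem~\ref{thm:akn}, the pair $(N-m,L)$ is admissible once $N\ge2m$. In that case $L\le1/m$. Random sign vectors and Hoeffding's inequality also give $L\le2\sqrt{\log N/(p-m)}$. Therefore, as $N\to\infty$,
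\begin{align*}
\ell'/\ell_N\to1&\quad\text{if } m\to\infty\ \text{ or }\ \log N=o(p-m),\\
\ell_N-\ell'\to0&\quad\text{if } m/\sqrt{\log N}\to\infty\ \text{ or }\ \log N=o(\sqrt{p-m}).
\end{align*}
In the second case Theorems~\ref{thm:suff} and~\ref{thm:nec} involve the same margin, up to $o(1)$. The transition then occurs at $M=O(1)$, and at $M=o(1)$ if $m\to\infty$.
\end{remark}

\subsection{The threshold in closed form}

Solving $M=0$ gives the next two corollaries, which are proved in Section~\ref{sec:cor}. The first identifies the leading constant.

\begin{corollary}\label{cor:first}
Let $N\to\infty$ with $\frac{\log m}{\log N}\to\beta\in[0,1)$ and $\frac{\log(1/\Delta)}{\log N}\to\omega\in[0,\infty]$. Put
\[
T=\max\left\{1+\sqrt\beta,\ \frac{\kappa-\sqrt{\min\{\beta,\omega\}}}{\Delta}\right\}\sqrt{2\log N}.
\]
For each $\varepsilon\in(0,1)$ there is $c>0$ such that the following hold for large $N$. If $\nu\ge(1+\varepsilon)T$, then on every instance OMP succeeds with probability at least $1-N^{-c}$. If there are admissible pairs with $\ell'/\ell_N\to1$ and $\nu\le(1-\varepsilon)T$, then on the instance of Theorem~\ref{thm:nec} OMP fails with probability at least $1-N^{-c}$.
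\end{corollary}

The second locates the threshold up to a vanishing additive error.

\begin{corollary}\label{cor:second}
Let $N\to\infty$ with $m/\sqrt{\log N}\to\infty$, and let $\Delta$ stay in a compact subset of $(0,1)$. Fix $\varepsilon>0$ and put
\[
T'=\max\left\{\sqrt{2\log N}+\sqrt{2\log m},\ \frac{\sqrt{2\log N}-\sqrt{\log\log N}}{\Delta}\right\}.
\]
If $\nu\ge T'+\varepsilon$, then OMP succeeds with probability tending to $1$. If there are admissible pairs with $\ell_N-\ell'\to0$ and $\nu\le T'-\varepsilon$, then on the instance of Theorem~\ref{thm:nec} OMP fails with probability tending to $1$.
\end{corollary}

\begin{remark}
Suppose that $\beta>0$ and $\Delta\ge1/(1+\sqrt\beta)$ in Corollary~\ref{cor:first}. Then $T=(1+\sqrt\beta)\ell_N$, which is the known limit for arbitrary estimators when the atoms are orthonormal \citep{bnst}. A standard exchange argument shows that this limit applies to every dictionary considered here.

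Indeed, let $\Omega$ be a uniformly random $m$-set and let $\x=\sigma\nu\mathbf 1_\Omega$. The probability of recovering $\Omega$ is maximized by least squares over all $m$-sets. This rule is correct only if no exchange of $j\in\Omega$ with $i\notin\Omega$ reduces the residual, which requires $\ip{\atom_i-\atom_j}{\err}\le(1+\mu)\nu$ for all such $i,j$. By Lemma~\ref{lem:gauss}(ii) below, the probability of this is at most $2e^{-u^2/2}$ when
\[
(1+\mu)\nu<\sqrt{1-\mu}\,(\ell_{N-m}+\ell_m)-6-2u .
\]
Since $\mu\to0$, every estimator fails with probability tending to $1$ at $\nu=(1-\varepsilon)T$. In this range OMP is thus optimal to first order on each individual dictionary.
\end{remark}

\begin{remark}
The constants in parts (a) are not optimized, and for moderate $N$ the bounds of \citet{akn} can be numerically better. Also, our two conditions match only when an admissible pair with $\ell'$ close to $\ell_N$ exists. For example, if $m$ is bounded and $N$ is exponential in $p$, a factor $\sqrt{1-L}$ remains between them.
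\end{remark}

\section{Examples}\label{sec:ex}

Table~\ref{tab} evaluates Theorem~\ref{thm:akn} and Corollary~\ref{cor:first} for $N=2p\to\infty$. Its entries come from the formulas and involve no simulation. In every row the threshold lies strictly between the two earlier bounds.

\begin{table}[ht]
\centering
\begin{tabular}{lccc}
\hline
Parameters & Earlier lower bound & Threshold & Earlier upper bound\\
\hline
$m=2$, $\mu=1/5$ & $2.12$ & $2.37$ & $2.50$\\
$\beta=1/4$, $\Delta=3/4$ & $0.67$ & $1.50$ & $2.00$\\
$\beta=1/4$, $\Delta=1/2$ & $1.00$ & $2.00$ & $3.00$\\
$\beta=4/9$, $\Delta=3/5$ & $0.56$ & $1.67$ & $2.78$\\
$\beta=1/4$, $\Delta=N^{-1/9}$ & $0.50/\Delta$ & $0.67/\Delta$ & $1.50/\Delta$\\
\hline
\end{tabular}
\caption{Leading constants of $\xmin$, in units of $\sigma\sqrt{2\log N}$.}\label{tab}
\end{table}

Theorem~\ref{thm:nec} also covers parameters that Theorem~\ref{thm:akn} does not. Let $p-m$ be a power of $2$ and let $N-m=2(p-m)$. Take for the $\w_i$ the standard basis, followed by the normalized columns of a Hadamard matrix. Then $(p-m,0)$ is admissible whenever
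\[
(p-m)^{-1/2}\le\mu<1/(2m-1),
\]
and $\ell_N-\ell'\to0$. This allows sparsity up to about $0.5\sqrt p$ and arbitrarily small $\Delta$. In the same dimensions, the Welch bound restricts the converse part of Theorem~\ref{thm:akn} to sparsity at most about $0.24\sqrt p$.

\section{Proofs}\label{sec:proofs}

We use three classical facts about Gaussian variables.
\begin{itemize}
\item \emph{Concentration} \citep{blm}. A $K$-Lipschitz function of a standard Gaussian vector exceeds its mean by $u$ or more with probability at most $e^{-u^2/(2K^2)}$. The same holds for the lower tail, and with a median in place of the mean.
\item \emph{Slepian's inequality} \citep{slepian}. Lowering the correlations of a centered Gaussian vector with unit variances makes its maximum stochastically larger.
\item \emph{Gebelein's inequality} \citep{gebelein}. If $X,X'$ are jointly Gaussian with correlation $r$, then $|\operatorname{Cov}(F(X),G(X'))|\le|r|\sqrt{\operatorname{Var}F(X)\operatorname{Var}G(X')}$.
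\end{itemize}
We write $Q$ for the standard normal tail function. The abbreviation w.h.p.\ means with probability tending to $1$. All lemmas are proved in Section~\ref{sec:lems}.

\begin{lemma}\label{lem:gauss}
Let $X_1,\dots,X_n$ be centered and jointly Gaussian, with $n\ge2$, and let $u\ge0$.
\begin{enumerate}
\item[(i)] Suppose the variances are at most $1$, and let $|X|_{(r)}$ be the $r$-th largest of the $|X_i|$. Then $\Pr[|X|_{(r)}>\ell_{n/r}+u]\le e^{-u^2/2}$. If $n/r\to\infty$, then $|X|_{(r)}\le\ell_{n/r}$ w.h.p.
\item[(ii)] Suppose the variances equal $1$ and $\E X_iX_j\le\eta$ for $i\ne j$, where $0\le\eta<1$. Then $\Pr[\max_iX_i<\sqrt{1-\eta}\,\ell_n-3-u]\le e^{-u^2/2}$. If $n\to\infty$ and $\eta\to0$, then for each fixed $\delta>0$ we have $\max_iX_i\ge\sqrt{1-\eta}\,\ell_n-\delta$ w.h.p.
\end{enumerate}
\end{lemma}

By rescaling and changing the signs of atoms, we may assume that $\sigma=1$ and $x_j\ge\nu$ for $j\in\Omega$. Put
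\[
g=m\mu\nu,\qquad h=\ell_{\min\{m,g\}},\qquad z_i=\ip{\atom_i}{\err},\qquad W=\Bigl(\frac1m\sum_{j\in\Omega}z_j^2\Bigr)^{1/2}.
\]
Since $(m-1)\mu<1/2$, the Gram matrix $\mathbf G$ of the support atoms has its eigenvalues in $[1/2,3/2]$. Hence $\sqrt m\,W$ is a $\sqrt{3/2}$-Lipschitz function of $\err$. As $\E W\le1$,
\begin{equation}\label{eq:W}
\Pr\bigl[W>1+u/\sqrt m\bigr]\le e^{-u^2/3}.
\end{equation}

For a set $S\subseteq\Omega$ of selected indices, we always write
\[
t=|S|,\quad R=\Omega\setminus S,\quad k=m-t,\quad X_R=\sum_{j\in R}x_j,\quad z_i^S=\ip{\atom_i}{(I-P_S)\err}.
\]
We abbreviate $\tilde z_i=z_i^{\Omega\setminus\{i\}}$. Finally, let
\[
\gamma_t=\frac{\mu}{1-(t-1)\mu},\qquad \mu_t=\mu(1+t\gamma_t),\qquad \Delta_t=1+\mu-2k\mu_t .
\]
The next lemma describes the effect of the projection. Its signal bounds are essentially those of \citet{hsig}; see also \citet{hds}. Its noise bounds hold for all $S$ at once, which matters because the set selected by OMP depends on $\err$.

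\begin{lemma}\label{lem:proj}
For every $S\subseteq\Omega$ we have $\gamma_t<1/m$ and
\begin{equation}\label{eq:Dt}
\max\{\Delta+t\mu,\ 1-4k\mu\}\le\Delta_t\le\Delta+2t\mu .
\end{equation}
For $j\in R$ and $i\notin\Omega$,
\begin{equation}\label{eq:signal}
\ip{\atom_j}{(I-P_S)\dict\x}\ge(1+\mu)x_j-\mu_tX_R,\qquad |\ip{\atom_i}{(I-P_S)\dict\x}|\le\mu_tX_R .
\end{equation}
For every $i\notin S$,
\begin{equation}\label{eq:noise}
|z_i^S-z_i|\le\sqrt{t/m}\;W,\qquad |z_i^S-\tilde z_i|\le2\sqrt{k/m}\;W .
\end{equation}
\end{lemma}

\subsection{Proof of Theorem \ref{thm:suff}}\label{sec:suff}

Write $\ell=\ell_N$ and $M=M(\nu,\ell)$. In both parts $M>0$, so $\nu>\ell+\ell_m$. For $S\subsetneq\Omega$ let
\[
\Ain(S)=\max_{j\in R}|\ip{\atom_j}{(I-P_S)\sig}|,\qquad \Aout(S)=\max_{i\notin\Omega}|\ip{\atom_i}{(I-P_S)\sig}| .
\]
We will show that, with the stated probability,
\begin{equation}\label{eq:goal}
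\Ain(S)>\max\{\Aout(S),\tau\}\ \text{ for all }S\subsetneq\Omega,
\qquad \max_{i\notin\Omega}|\tilde z_i|\le\tau .
\end{equation}
By induction, the first condition makes both algorithms select the $m$ support atoms. The second makes OMP* halt at that point.

Two further lemmas are needed. The first measures how much the noise helps in the early iterations. For nonempty $R$ define
\[
H(R)=\max_{j\in R}\bigl\{(1+\mu)x_j+z_j\bigr\}-\frac{(1+\mu)X_R}{k}.
\]
A maximum is at least an average, so the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:Hcrude}
H(R)\ge\frac1k\sum_{j\in R}z_j\ge-\min\Bigl\{\max_{j\in\Omega}|z_j|,\ \sqrt{m/k}\;W\Bigr\}.
\end{equation}
When few atoms have been removed, a much better bound holds, whatever the coefficients are.

\begin{lemma}\label{lem:help}
\begin{enumerate}
\item[(i)] With probability at least $1-e^{-u^2/2}$, every $S\subseteq\Omega$ with $t\le m/2$ satisfies $H(R)+t\mu\nu/3\ge h-15-u$.
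\item[(ii)] Fix $0<\delta\le1/2$ and let $m,g\to\infty$. Then w.h.p.\ every $S\subseteq\Omega$ with $t\le\delta m$ satisfies $H(R)+t\mu\nu/3\ge h-13\sqrt\delta$.
\end{enumerate}
\end{lemma}

The second lemma yields the factor $\kappa$. It says that an atom which is strongly correlated with the signal has a shorter component outside the span of the support. For $i\notin\Omega$ let $\patom_i=(I-P_\Omega)\atom_i$, so that $\tilde z_i=\ip{\patom_i}{\err}$.

\begin{lemma}\label{lem:geom}
Let $\mathbf b=\sum_{j\in\Omega}y_j\atom_j$, where all $y_j\ge0$ and $Y=\sum_jy_j\ge m\ell$. Then $E:=\max_{j\in\Omega}\ip{\atom_j}{\mathbf b}-\rho^2Y$ is nonnegative, and for all $i\notin\Omega$,
\[
|\ip{\atom_i}{\mathbf b}|+\ell\norm{\patom_i}\le\mu Y+\kappa\ell+E/m .
\]
The right-hand side is at least $\ell$.
\end{lemma}

Since $m\mu<1$, any $m+1$ atoms are linearly independent, so $\patom_i\ne\mathbf 0$. Let $V=\max_{i\notin\Omega}|\tilde z_i|/\norm{\patom_i}$.

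We first record bounds that are common to both parts. For $1\le t<m$ put
\[
\Lambda_S=\mu_tX_R+\ell,\qquad \Gamma_S=\Delta_t\nu-\ell+H(R).
\]
Because $\Delta_t>0$ and $X_R\ge k\nu$,
\begin{equation}\label{eq:avg}
\frac{(1+\mu)X_R}{k}-\mu_tX_R=\mu_tX_R+\frac{\Delta_tX_R}{k}\ge\Lambda_S+\Delta_t\nu-\ell .
\end{equation}
Together with \eqref{eq:signal} and \eqref{eq:noise}, this gives
\begin{equation}\label{eq:Ain}
\Ain(S)\ge\Lambda_S+\Gamma_S-\sqrt{t/m}\;W .
\end{equation}
By \eqref{eq:basic}, $(1-\kappa)\ell\le\frac23t\mu\nu$ for $t\ge1$. The two lower bounds in \eqref{eq:Dt} and the definitions \eqref{eq:margins} therefore give
\begin{align}
\Delta_t\nu-\ell&\ge M-h+t\mu\nu/3,\label{eq:I}\\
\Delta_t\nu-\ell&\ge M+\ell_m-4k\mu\nu.\label{eq:II}
\end{align}
For $t=0$, the identity $(1+\mu)/m-\mu=\rho^2$ and \eqref{eq:signal} give
\begin{equation}\label{eq:Ain0}
\Ain(\emptyset)\ge\max_{j\in\Omega}\ip{\atom_j}{\sig}\ge\rho^2X_\Omega+H(\Omega).
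\end{equation}

\begin{proof}[Proof of part (a)]
Assume the event of Lemma~\ref{lem:help}(i), together with
\[
V\le\ell+u,\qquad \max_{j\in\Omega}|z_j|\le\ell_m+u,\qquad W\le1+u/\sqrt m .
\]
By Lemma~\ref{lem:gauss}(i) and \eqref{eq:W}, all four hold with probability at least $1-4e^{-u^2/3}$. The second condition in \eqref{eq:goal} is then immediate.

Let $t\ge1$. We claim that $\Gamma_S\ge M-15-u$.
\begin{itemize}
\item If $t\le m/2$, this follows from \eqref{eq:I} and Lemma~\ref{lem:help}(i).
\item If $k\mu\nu\le1$, then \eqref{eq:II} and \eqref{eq:Hcrude} give $\Gamma_S\ge M-4-u$.
\item Otherwise $t\mu\nu>g/2$ and $m/k<g$. Then $H(R)\ge-\sqrt g-u$ by \eqref{eq:Hcrude}, and $h\le\sqrt g$. So \eqref{eq:I} gives $\Gamma_S\ge M+g/6-2\sqrt g-u\ge M-6-u$.
\end{itemize}
By \eqref{eq:signal} and \eqref{eq:noise}, $\Aout(S)\le\mu_tX_R+V+2W$. With \eqref{eq:Ain} we conclude that
\begin{equation}\label{eq:both}
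\Aout(S)\le\Lambda_S+2+3u,\qquad \Ain(S)\ge\Lambda_S+M-17-2u .
\end{equation}

Now let $t=0$. Apply Lemma~\ref{lem:geom} to $\mathbf b=\dict\x$, and set $\Lambda_\emptyset=\mu X_\Omega+\kappa\ell+E/m$. For $i\notin\Omega$, \eqref{eq:noise} gives $|z_i|\le\norm{\patom_i}(\ell+u)+2W$. Hence the first inequality in \eqref{eq:both} holds for $S=\emptyset$.

For the second, the index that attains the maximum in the definition of $E$ shows that $\Ain(\emptyset)\ge\rho^2X_\Omega+E-\sqrt m\,W$. Average this bound, with weight $1/m$, and \eqref{eq:Ain0}, with weight $1-1/m$. Using $\rho^2X_\Omega\ge\mu X_\Omega+\Delta\nu$ and $h\le m$, we get
\begin{align*}
\Ain(\emptyset)&\ge\mu X_\Omega+\Delta\nu+E/m+(1-1/m)(h-15-u)-W\\
&\ge\Lambda_\emptyset+M-17-2u .
\end{align*}
So \eqref{eq:both} holds for all $S\subsetneq\Omega$. Since $M\ge20+5u$ and $\Lambda_S\ge\ell$, this proves \eqref{eq:goal}.
\end{proof}

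\begin{proof}[Proof of part (b)]
We may assume that $\varepsilon\le1$. Define $\delta$ by $\varepsilon=20\sqrt\delta$. By passing to subsequences, we may also assume that either $g$ is bounded or $g\to\infty$. By Lemma~\ref{lem:gauss}(i) and \eqref{eq:W}, w.h.p.
\[
V\le\ell,\qquad \max_{i\notin\Omega}|z_i|\le\ell,\qquad \max_{j\in\Omega}|\tilde z_j|\le\ell_m,\qquad W\le2 .
\]
We assume these events, and also that of Lemma~\ref{lem:help}(ii) if $g\to\infty$. The second condition in \eqref{eq:goal} holds, and we check the first in three cases.

\emph{Case 1: $k\le\delta m$ and $k\mu\nu\le\delta$.} Here $t\ge1$. By \eqref{eq:signal} and the second bound in \eqref{eq:noise}, $\Aout(S)\le\Lambda_S+4\sqrt\delta$. Consider the index $j\in R$ with the largest coefficient. The same bounds, with \eqref{eq:avg} and \eqref{eq:II}, give
\[
\Ain(S)\ge\Lambda_S+\Delta_t\nu-\ell-\ell_m-4\sqrt\delta\ge\Lambda_S+\varepsilon-4\delta-4\sqrt\delta>\Lambda_S+4\sqrt\delta .
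\]

\emph{Case 2: all other sets with $t\ge1$.} By \eqref{eq:signal} and the first bound in \eqref{eq:noise}, $\Aout(S)\le\Lambda_S+2\sqrt{t/m}$. In view of \eqref{eq:Ain}, it suffices to show that $\Gamma_S>4\sqrt{t/m}$. Outside Case 1 we have $m/k\le(1+g)/\delta$, so $H(R)\ge-2\sqrt{(1+g)/\delta}$ by \eqref{eq:Hcrude}.
\begin{itemize}
\item If $g$ is bounded, \eqref{eq:II} gives $\Gamma_S\ge\ell_m-O(1)\to\infty$.
\item If $g\to\infty$ and $t>\delta m$, \eqref{eq:I} gives $\Gamma_S\ge\delta g/3-O(\sqrt g)\to\infty$.
\item If $g\to\infty$ and $t\le\delta m$, \eqref{eq:I} and Lemma~\ref{lem:help}(ii) give $\Gamma_S\ge\varepsilon-13\sqrt\delta>4\sqrt\delta$.
\end{itemize}
All these bounds are uniform in $S$.

\emph{Case 3: $t=0$.} Far enough along the sequence,
\begin{equation}\label{eq:first}
\Delta\nu+(1-1/m)H(\Omega)-\kappa\ell\ge6\sqrt\delta .
\end{equation}
If $g\to\infty$, this follows from Lemma~\ref{lem:help}(ii) and $h/m\to0$. If $g$ is bounded, it follows from $\Delta\nu\ge\nu-2g\ge\ell+\ell_m-2g$ and $H(\Omega)\ge-2$.

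This time we apply Lemma~\ref{lem:geom} to $\mathbf b=P_\Omega\sig$. Its coefficients are $y_j=x_j+\zeta_j$, where $\boldsymbol\zeta\sim\mathcal N(\mathbf 0,\mathbf G^{-1})$ and $\norm{\mathbf G^{-1}}\le2$. By Lemma~\ref{lem:gauss}(i) and Chebyshev's inequality, w.h.p.\ $\max_j|\zeta_j|\le\sqrt2\,\ell_m<\nu$ and $|Y-X_\Omega|\le\delta m$. Thus all $y_j\ge0$ and $Y\ge m(\nu-\delta)\ge m\ell$, as the lemma requires.

For $i\notin\Omega$ we have $\ip{\atom_i}{\sig}=\ip{\atom_i}{\mathbf b}+\tilde z_i$. Since $V\le\ell$, the lemma gives
\[
\max\{\Aout(\emptyset),\ell\}\le\mu Y+\kappa\ell+E/m .
\]
For $j\in\Omega$ we have $\ip{\atom_j}{\sig}=\ip{\atom_j}{\mathbf b}$, so $\Ain(\emptyset)\ge\rho^2Y+E$. Also $E\ge H(\Omega)-\delta$, by \eqref{eq:Ain0} and $\rho^2\le1/m$. Hence, by \eqref{eq:basic} and \eqref{eq:first},
\[
\Ain(\emptyset)-\max\{\Aout(\emptyset),\ell\}\ge\frac{\Delta Y}m+\Bigl(1-\frac1m\Bigr)E-\kappa\ell\ge6\sqrt\delta-2\delta>0. \qedhere
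\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:nec}}\label{sec:nec}

We construct the dictionary and compute the correlations exactly along a successful run. Each selection then imposes an inequality on the noise. Applied to the first few selected atoms, it bounds $\Me$ from below. Applied to the atom with the most negative noise, it bounds $\Ml$. In this subsection all margins are evaluated at $(\nu,\ell')$.

The $m\times m$ matrix $(1+\mu)\mathbf I-\mu\mathbf 1\mathbf 1^T$ is positive definite, so it is the Gram matrix of unit vectors $\y_1,\dots,\y_m\in\R^m$. Let $\bar\y$ be their sum, scaled to unit length. Then $\ip{\y_j}{\bar\y}=\rho$. Take $\Omega=\{1,\dots,m\}$, and define atoms in $\R^m\times\R^{p-m}$ by
\[
\atom_j=(\y_j,\mathbf 0)\quad(j\le m),\qquad
\atom_{m+i}=\begin{cases}(\sqrt{\tmu}\,\bar\y,\ \kappa\w_i)&1\le i\le n,\\ (\mathbf 0,\ \w_i)&n<i\le N-m.\end{cases}
\]
For $n=N-m$ this is the construction of \citet{akn}. We call $\atom_{m+1},\dots,\atom_{m+n}$ the \emph{decoys}.

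Two support atoms have inner product $-\mu$. A support atom and a decoy have inner product $\rho\sqrt{\tmu}=\mu$. The inner product of two decoys is at most $\eta:=\tmu+\kappa^2L\le\mu$ in absolute value. All remaining inner products are also at most $\mu$ in absolute value. So the coherence is exactly $\mu$. Since $1-\eta=\kappa^2(1-L)$ and $n\ge m$,
\begin{equation}\label{eq:kl}
\kappa\ell'=\sqrt{1-\eta}\;\ell_n\ge(1-\mu)\ell_m\ge\ell_m-1 .
\end{equation}

Fix $S\subsetneq\Omega$, an index $j\in R$ and a decoy $\atom_i$. The normal equations give
\[
P_S\atom_i=-P_S\atom_j=\gamma_t\sum_{l\in S}\atom_l .
\]
Put $e_S=\gamma_t\sum_{l\in S}z_l$ and $b_S=k\mu_t\nu-e_S$. Note that $|e_S|\le\sqrt{t/m}\,W$. Direct substitution yields
\begin{equation}\label{eq:exact}
\ip{\atom_j}{(I-P_S)\sig}=(1+\mu)\nu+z_j-b_S,\qquad \ip{\atom_i}{(I-P_S)\sig}=z_i+b_S .
\end{equation}
Let $D$ be the largest $z_i$ over the decoys. If OMP selects $j$ after $S$, then the first expression in \eqref{eq:exact} is at least $D+b_S$ in absolute value. Call the selection \emph{positive} if that expression is nonnegative, and \emph{negative} otherwise. Then
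\begin{align}
z_j&\ge D-\Delta_t\nu-2e_S&&\text{for a positive selection,}\label{eq:pos}\\
-z_j&\ge D+(1+\mu)\nu&&\text{for a negative selection.}\label{eq:neg}
\end{align}
In both cases $|z_j|\ge D-\Delta_t\nu-2\sqrt{t/m}\,W$.

Suppose that OMP succeeds, and let $|z|_{(r)}$ be the $r$-th largest of the $|z_j|$, $j\in\Omega$. The last inequality for the first $r$ selections, combined with \eqref{eq:Dt}, gives
\begin{equation}\label{eq:early}
|z|_{(r)}\ge D-\Delta\nu-2(r-1)\mu\nu-2\sqrt{r/m}\;W\qquad(1\le r\le m).
\end{equation}
For every $t<m$ we have $\Delta_t\le\Delta+2(m-1)\mu=1-\mu\le\kappa$. Some $j\in\Omega$ has $|z_j|\le W$, and this $j$ is selected at some point. So success also implies
\begin{equation}\label{eq:crude}
\kappa\nu\ge D-3W .
\end{equation}
Finally, let $j_*$ minimize $z_j$ over $\Omega$, and let $Z=-z_{j_*}$.

\begin{proof}[Proof of part (a)]
Take $r=\min\{m,\lceil1/(\mu\nu)\rceil\}$. Then $(r-1)\mu\nu\le1$ and $\ell_{m/r}\le h$. By Lemma~\ref{lem:gauss}, \eqref{eq:W} and \eqref{eq:kl}, with probability at least $1-5e^{-u^2/3}$,
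\[
D\ge\kappa\ell'-3-u,\quad W\le1+u,\quad |z|_{(r)}\le h+u,\quad \ell_m-3-u\le Z\le\ell_m+u .
\]
Suppose that these hold and that OMP succeeds. Then \eqref{eq:early} gives $\Me\ge-7-4u$.

If the selection of $j_*$ is positive, \eqref{eq:pos} gives
\[
\kappa\nu\ge D+Z-2W\ge\kappa(\ell'+\ell_m)-8-4u .
\]
As $\kappa>4/5$, it follows that $\Ml\ge-10-5u$.

Suppose instead that it is negative. By \eqref{eq:crude}, $\kappa\nu\ge\kappa\ell'-6-4u$, and so $\nu-\ell'\ge-8-5u$. By \eqref{eq:neg} and \eqref{eq:kl},
\[
\ell_m+u\ge Z\ge D+\kappa\nu\ge2\kappa\ell'-9-5u\ge2\ell_m-11-5u .
\]
Thus $\ell_m\le11+6u$, and $\Ml\ge-19-11u$.

In either case $M\ge-19-11u$, contrary to the hypothesis.
\end{proof}

\begin{proof}[Proof of part (b)]
Let $\delta=\varepsilon/10$. As before, we may assume that $g$ is bounded or that $g\to\infty$. We have $n\to\infty$ and $\eta\le\mu\to0$, and the variance of $\sum_{j\in\Omega}z_j$ is at most $m$. So w.h.p.\ the $z_j$, $j\in\Omega$, are distinct and
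\[
D\ge\kappa\ell'-\delta,\quad W\le2,\quad \ell_m-\delta\le Z\le\ell_m,\quad \Bigl|\sum_{j\in\Omega}z_j\Bigr|+|Z|\le\delta m .
\]
Suppose that these hold and that OMP succeeds.

A negative selection of $j_*$ would give $Z\ge2D-3W\ge2\ell_m-O(1)$, by \eqref{eq:neg}, \eqref{eq:crude} and \eqref{eq:kl}. This is impossible for large $m$, so the selection is positive. By \eqref{eq:exact}, any other remaining support atom would then have a strictly larger correlation. Hence $j_*$ is selected last. At that iteration $S=\Omega\setminus\{j_*\}$, so $|e_S|\le\delta$. Now \eqref{eq:pos} gives $\kappa\nu\ge\kappa\ell'+\ell_m-4\delta$, and therefore $\Ml\ge-5\delta$.

If $g$ is bounded, then $\Me\ge\nu-2g-\ell'=\Ml+\ell_m-2g$, which is positive for large $m$.

If $g\to\infty$, take $r=\lceil\delta/(\mu\nu)\rceil$. Then $r/m\le\delta/g+1/m\to0$, and $m/r\le\min\{m,g/\delta\}$. Thus $\ell_{m/r}\le h+o(1)$. By Lemma~\ref{lem:gauss}(i), we may add $|z|_{(r)}\le h+\delta$ to the events assumed above. Since $(r-1)\mu\nu\le\delta$, \eqref{eq:early} gives $\Me\ge-4\delta-o(1)$.

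In all cases $M\ge-5\delta>-\varepsilon$ eventually, contrary to the hypothesis.
\end{proof}

\subsection{Proofs of Corollaries}\label{sec:cor}

Write $\ell=\ell_N$. Since $M$ increases with $\nu$, it is enough to estimate it at the endpoints of the stated ranges of $\nu$.

\begin{proof}[Proof of Corollary \ref{cor:first}]
Let $K=\kappa-\sqrt{\min\{\beta,\omega\}}$. If $\beta=0$ then $K>4/5$, and if $\beta>0$ then $\kappa\to1$. So $K$ is eventually bounded below by a positive constant, and $\nu=(1\pm\varepsilon)T$ is of order $\ell/\Delta$.

We always have $m\mu<1$, and $m\mu\ge1/4$ when $\Delta\le1/2$. Hence $\log\max\{g,1\}=\log(1/\Delta)+O(\log\ell)$, which gives $h=(\sqrt{\min\{\beta,\omega\}}+o(1))\ell$. With either $\ell$ or $\ell'$ as the second argument,
\[
\Me=\Delta\nu-K\ell+o(\ell),\qquad \Ml=\nu-(1+\sqrt\beta)\ell+o(\ell).
\]
So there is $c'>0$ such that, for large $N$, both margins are at least $c'\ell$ at $\nu=(1+\varepsilon)T$, and one of them is at most $-c'\ell$ at $\nu=(1-\varepsilon)T$. Apply parts (a) of Theorems~\ref{thm:suff} and~\ref{thm:nec} with $u=c'\ell/12$.
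\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:second}]
At $\nu=T'\pm\varepsilon$, the quantity $g$ is of order $\sqrt{\log N}$, so $g=o(m)$. Thus $h=\sqrt{\log\log N+O(1)}=\sqrt{\log\log N}+o(1)$. Also $(1-\kappa)\ell\le\ell/m\to0$. With either $\ell$ or $\ell'$ as the second argument,
\[
\Me=\Delta\nu+\sqrt{\log\log N}-\ell+o(1),\qquad \Ml=\nu-\ell_m-\ell+o(1).
\]
Hence $M\ge\Delta\varepsilon-o(1)$ at $T'+\varepsilon$, and $M\le-\Delta\varepsilon+o(1)$ at $T'-\varepsilon$. Apply parts (b) of the two theorems.
\end{proof}

\subsection{Proofs of Lemmas}\label{sec:lems}

Let $f$ denote the standard normal density.

\begin{proof}[Proof of Lemma \ref{lem:gauss}]
(i) Markov's inequality, applied to the number of indices with $|X_i|>y$, gives $\Pr[|X|_{(r)}>y]\le2nQ(y)/r$ for $y\ge0$. The two claims follow from $Q(y)\le\frac12e^{-y^2/2}$ and $Q(y)\le f(y)/y$, respectively.

(ii) Let $g_0,\dots,g_n$ be independent standard normal variables, and let $G_n=\max_{i\ge1}g_i$. By Slepian's inequality, $\max_iX_i$ stochastically dominates $\sqrt{1-\eta}\,G_n+\sqrt\eta\,g_0$. The latter is a $1$-Lipschitz function of $(g_0,\dots,g_n)$. So the first claim follows from concentration once we show that $\E G_n\ge\ell_n-3$.

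Since $\ell_n\ge1$, we have $Q(\ell_n-1)\ge f(\ell_n)=1/(\sqrt{2\pi}\,n)$. Therefore $\Pr[G_n\ge\ell_n-1]\ge1-e^{-1/\sqrt{2\pi}}>e^{-2}$. By concentration this forces $\ell_n-1\le\E G_n+2$, as required. The second claim follows because $nQ(\ell_n-\delta/2)\to\infty$ and $\sqrt\eta\,g_0\to0$ in probability.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:proj}]
We have $\gamma_t\le\gamma_m$, and $\gamma_m<1/m$ is equivalent to \eqref{eq:mip}. Hence $\mu\le\mu_t\le2\mu$, which gives $1-4k\mu\le\Delta_t\le\Delta+2t\mu$. Since $1+\mu=(1+t\gamma_t)(1-(t-1)\mu)$, we also have $\Delta_t=(1+t\gamma_t)(\Delta+t\mu)$. This proves \eqref{eq:Dt}.

For $i\notin S$ write $P_S\atom_i=\sum_{l\in S}c_l\atom_l$. The normal equation at an index with the largest $|c_l|$ gives $(1-(t-1)\mu)|c_l|\le\mu$. Thus all $|c_l|\le\gamma_t$. It follows that $|\ip{P_S\atom_i}{\atom_j}|\le t\gamma_t\mu=\mu_t-\mu$ for all $i,j\notin S$. Therefore $\ip{\atom_j}{(I-P_S)\atom_j}\ge1+\mu-\mu_t$, and $|\ip{\atom_i}{(I-P_S)\atom_j}|\le\mu_t$ for $i\ne j$. Since $(I-P_S)\dict\x=\sum_{j\in R}x_j(I-P_S)\atom_j$, we obtain \eqref{eq:signal}.

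Next, $|z_i^S-z_i|=|\sum_{l\in S}c_lz_l|\le\frac1m\sum_{l\in S}|z_l|\le\sqrt{t/m}\,W$. For the last bound, let $U=\Omega\setminus\{i\}$, which contains $S$. Write $P_U\atom_i=\sum_{l\in U}c'_l\atom_l$, where $|c_l'|\le1/m$ by the argument above. Then
\[
z_i^S-\tilde z_i=\ip{P_U\atom_i}{(I-P_S)\err}=\sum_{l\in U\setminus S}c'_l\,z_l^S .
\]
In absolute value this is at most $\frac1m\sum_{l\in R}(|z_l|+W)\le2\sqrt{k/m}\,W$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:help}]
Let $a_j=(1+\mu)x_j$ and $\theta=\min\{1,\mu\nu\}$, so that $h=\ell_{m\theta}$. For real $v$ define
\[
C(v)=\#\{j\in\Omega:a_j+z_j>v\},\qquad q(v)=\E C(v)=\sum_{j\in\Omega}Q(v-a_j).
\]
We first show that for each $K>0$, with probability at least $1-12/K$,
\begin{equation}\label{eq:count}
q(v)\le4C(v)+K\qquad\text{for all }v\in\R .
\end{equation}
With $q_j=Q(v-a_j)$, Gebelein's inequality gives
\[
\operatorname{Var}C(v)\le\sum_jq_j+\mu\sum_{i\ne j}\sqrt{q_iq_j}\le(1+(m-1)\mu)\,q(v)\le\tfrac32q(v).
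\]
By Chebyshev's inequality, $\Pr[C(v)<q(v)/2]\le6/q(v)$. The function $q$ decreases continuously from $m$ to $0$. For each integer $s\ge0$ with $2^sK<m$, define $v_s$ by $q(v_s)=2^sK$. With probability at least $1-12/K$, we have $C(v_s)\ge2^{s-1}K$ for all such $s$. On this event, if $2^sK\le q(v)<2^{s+1}K$, then $v\le v_s$ and $C(v)\ge C(v_s)>q(v)/4$. If $q(v)<K$ there is nothing to prove. This establishes \eqref{eq:count}.

Assume \eqref{eq:count}, and let $J$ satisfy $64\le J\le m\theta$. Put $h_0=\ell_{m\theta/J}$, so that $f(h_0)=J/(\sqrt{2\pi}\,m\theta)$. We claim that for all real $y$,
\begin{equation}\label{eq:tangent}
\max\{y,0\}\ge h_0-Q(y)/f(h_0).
\end{equation}
For $y\ge0$ this holds because $Q$ is convex on $[0,\infty)$, so that $Q(y)\ge Q(h_0)+f(h_0)(h_0-y)$. For $y<0$ it follows from the case $y=0$, because $Q$ is decreasing.

Fix $S$ with $t\le m/2$, and let $v=\max_{j\in R}(a_j+z_j)$. Then $C(v)\le t$, so $q(v)\le4t+K$. Moreover,
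\[
H(R)=\frac1k\sum_{j\in R}(v-a_j).
\]
Let $B=\{j\in R:a_j>v\}$ index the negative terms of this sum. Each of them satisfies $v-a_j\ge z_j$. Apply \eqref{eq:tangent} with $y=v-a_j$, sum over $R$, and use $k\ge m/2$. This gives
\[
H(R)\ge h_0-\frac{2\sqrt{2\pi}\,\theta}{J}(4t+K)-\frac2m\sum_{j\in B}|z_j| .
\]
Since $8\sqrt{2\pi}/64<1/3$, we conclude that
\begin{equation}\label{eq:help}
H(R)+\frac{t\mu\nu}3\ge h_0-\frac{2\sqrt{2\pi}\,K}{J}-2\sqrt{|B|/m}\;W .
\end{equation}

(i) Let $F$ be the minimum of $H(R)+t\mu\nu/3$ over all $S$ with $t\le m/2$. Take $K=48$ and $J=64$. By Markov's inequality, \eqref{eq:count} and $W\le4$ hold together with probability at least $1/2$. Assume that they do. If $m\theta\ge64$, then $h_0\ge h-\ell_{64}\ge h-3$, and \eqref{eq:help} gives $F\ge h-3-4-8$. If $m\theta<64$, then $h<3$, and \eqref{eq:Hcrude} gives $F\ge-8$. Hence $\Pr[F\ge h-15]\ge1/2$. Each $H(R)$ is a $1$-Lipschitz function of $\err$, and so is $F$. Concentration about the median proves (i).

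(ii) Now $m\theta\to\infty$. Take $K=\log(m\theta)$ and $J=K^2$. Then \eqref{eq:count} and $W\le2$ hold w.h.p. Also $K/J\to0$ and $h-h_0\le2(\log J)/h\to0$. Every $j\in B$ has $Q(v-a_j)\ge1/2$. So for $t\le\delta m$, eventually
\[
|B|\le2q(v)\le8\delta m+2K\le9\delta m .
\]
The right-hand side of \eqref{eq:help} is therefore at least $h-12\sqrt\delta-o(1)$, uniformly in $S$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:geom}]
Let $A=\max_{j\in\Omega}\ip{\atom_j}{\mathbf b}$. Averaging the inequality $\ip{\atom_j}{\mathbf b}\ge(1+\mu)y_j-\mu Y$ over $\Omega$ gives $A\ge\rho^2Y>0$. So $E\ge0$. Moreover, $\norm{\mathbf b}^2=\sum_jy_j\ip{\atom_j}{\mathbf b}\le AY$.

Fix $i\notin\Omega$. Let $c=|\ip{\atom_i}{\mathbf b}|$ and $d=\mu Y-c\ge0$. With $\lambda=\mu/\rho^2<1$, the inequality $(c-\lambda A)^2\ge0$ gives
\[
\frac{c^2}{A}\ge2\lambda c-\lambda^2A=\tmu Y-2\lambda d-\lambda^2E\ge\tmu Y-2d-E .
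\]
Since $\mathbf b$ lies in the span of the support atoms,
\[
\norm{\patom_i}^2\le1-\frac{c^2}{\norm{\mathbf b}^2}\le1-\frac{c^2}{AY}\le\kappa^2+\frac{2d+E}{Y}.
\]
Now use $\sqrt{\kappa^2+a}\le\kappa+a/(2\kappa)$, together with $2\kappa\ge1$, $Y\ge m\ell$ and $m\ge2$. This gives
\[
\ell\norm{\patom_i}\le\kappa\ell+\frac{2d+E}{m}\le\kappa\ell+d+\frac Em .
\]
Adding $c=\mu Y-d$ proves the inequality. Its right-hand side is at least $\ell$ because $\mu Y\ge\mu\ell\ge(1-\kappa)\ell$.
\end{proof}

\end{document}
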